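\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\HH{\mathcal H}\def\LL{\mathcal L}\def\FF{\mathcal F}
\def\la{\langle}\def\ra{\rangle}\def\ls{\lesssim}\def\gs{\gtrsim}
\def\wh{\widehat}\def\eps{\epsilon}\def\p{\partial}\def\vt{\vartheta}
\def\be{\begin{equation}}\def\ee{\end{equation}}

\begin{document}
\title{The Critical Indexes of the Coupled KdV-KdV Systems on $\mathbb R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for all values of the coefficients, the critical index $s^*$ for analytic local well-posedness of the two-component KdV-KdV systems in $H^s(\R)\times H^s(\R)$. Yang and Zhang sorted these systems into four classes according to the validity of certain bilinear estimates, and asked whether the resulting indexes $-\frac{13}{12},-\frac34,0,\frac34$ are optimal. We show that in general they are not. The true index takes exactly the eight values
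\[-\tfrac32,\quad -1,\quad -\tfrac34,\quad -\tfrac12,\quad 0,\quad \tfrac14,\quad \tfrac12,\quad \tfrac34,\]
and explicit algebraic conditions on the coefficients decide which one occurs. The system is analytically well-posed for $s>s^*$, and its solution map is not $C^3$ for $s<s^*$. The endpoint $s=s^*$ is well-posed when $s^*\ge-\frac34$ and is not when $s^*=-\frac32$. It is left open when $s^*=-1$. The main new ingredients are a cubic null condition, which leads to the index $-1$, and a quadratic null condition at the degenerate three-wave resonance, which leads to the index $-\frac12$.
\end{abstract}

\section{Introduction}

\subsection{Problem to study}

We consider the Cauchy problem for a real-valued pair $U=(u,v)$ on the line,
\be\label{sys}
\left\{\begin{array}{rcl}
u_t+a_1u_{xxx}+b_{11}u_x+b_{12}v_x&=&c_{11}uu_x+c_{12}vv_x+d_{11}u_xv+d_{12}uv_x,\\[2pt]
v_t+a_2v_{xxx}+b_{21}u_x+b_{22}v_x&=&c_{21}uu_x+c_{22}vv_x+d_{21}u_xv+d_{22}uv_x,\\[2pt]
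U|_{t=0}&=&U_0\in\HH^s:=H^s(\R)\times H^s(\R).
\end{array}\right.
\ee
The coefficients are real and $a_1a_2\ne0$. The system has \emph{divergence form} when $d_{11}=d_{12}$ and $d_{21}=d_{22}$. The best known examples are the following, where unlisted coefficients vanish.
\begin{itemize}
\item The Majda-Biello system \cite{MB03}: $a_1=1$, $a_2\neq0$, $c_{12}=d_{21}=d_{22}=-1$.
\item The Hirota-Satsuma system \cite{HS81}: $a_1\ne0$, $a_2=1$, $c_{11}=-6a_1$, $c_{12}\in\R$, $d_{22}=-3$.
\end{itemize}
The Gear-Grimshaw system \cite{GG84} also takes the form \eqref{sys} once its dispersion matrix, assumed invertible, is diagonalized.

Put $r=a_2/a_1$. We make three normalizations throughout. First, not all of the $c_{ij}$ and $d_{ij}$ vanish. Second, $|r|\le1$, which is arranged by exchanging $u$ and $v$. Third, if $r=1$, then $b_{12}=b_{21}=0$. The last is arranged by a linear change of the unknowns whenever $(b_{ij})$ is diagonalizable over $\R$. If $r=1$ and $(b_{ij})$ is not diagonalizable over $\R$, then even the linear flow is unbounded on every $\HH^s$, and we discard this case.

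A solution in $C([0,T];\HH^3)$ will be called \emph{classical}. It belongs locally in time to the Fourier restriction spaces of regularity $2$, so it is unique by \cite[Theorem 1.2]{YZ}.

\begin{definition}
The problem \eqref{sys} is analytically well-posed in $\HH^s$ if for each $R>0$ there are $T>0$ and a real analytic map from $\{\|U_0\|_{\HH^s}<R\}$ to $C([0,T];\HH^s)$ which sends every $U_0\in\HH^\infty$ in this ball to a classical solution with datum $U_0$.
\end{definition}

By density there is at most one such map for given $R$ and $T$.

\medskip\noindent{\bf Problem.} \emph{Given the coefficients, for which $s$ is \eqref{sys} analytically well-posed in $\HH^s$?}

\subsection{Literature review}

For the KdV equation the answer is $s\ge-\frac34$. Well-posedness is due to Bourgain \cite{Bou93} for $s\ge0$ and to Kenig, Ponce and Vega \cite{KPV96} for $s>-\frac34$. The endpoint is treated in \cite{CCT03,Guo09,Kis09}. Below $-\frac34$ the solution map is not smooth \cite{Bou97,CCT03}, although it stays continuous down to $H^{-1}$ \cite{KV19} and no further \cite{Mol11}. For systems, the results closest to ours are the following.
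\begin{itemize}
\item Alvarez and Carvajal \cite{AC08} obtained $s>-\frac34$ in divergence form when $r=-1$. Oh \cite{Oh09} found the sharp index $0$ for the Majda-Biello system with $a_2\in(0,4)\setminus\{1\}$.
\item Yang and Zhang \cite{YZ} treated the general system \eqref{sys}. Their ranges appear in the last column of Table \ref{tab}. They proved that their bilinear estimates fail below these ranges. They asked whether $s=-\frac34$ can be included (Question 1.1), and whether the systems themselves are analytically ill-posed below these ranges (Question 1.2).
\item Yang, Li and Zhang \cite{YLZ} found the critical index of the Majda-Biello system with diagonal first order terms. They discovered that for $a_2=4$ these terms lower it from $\frac34$ to $\frac12$ or $\frac14$. The endpoint $s=\frac14$ is not covered there.
\item Deiga \cite{Dei} determined, up to boundary cases, the range of analytic well-posedness of the Hirota-Satsuma system in $H^k\times H^s$ for $a_1\neq1,-\frac18$.
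\end{itemize}

\subsection{Main results on well-posedness}

The classification uses three sets of quantities. For $r=\frac14$, put
\[\kappa=\frac{4(b_{11}-b_{22})}{3a_1},\qquad d_*=2d_{12}-d_{11}.\]
For $r<0$, put
\[\chi_1=c_{11}^2+c_{21}\frac{6d_{12}-(1+8r)d_{11}}{1-4r},\qquad
\chi_2=c_{22}^2+c_{12}\frac{6rd_{21}-(r+8)d_{22}}{r-4}.\]
For $r=1$ in divergence form, write the nonlinearity as $\frac12(U\circ U)_x$, with $\circ$ a commutative bilinear product on $\R^2$. Set $\{x,y,z\}=x\circ(y\circ z)+y\circ(x\circ z)-z\circ(x\circ y)$. The relevant condition is
\be\label{null}
\{\mathbf e_k,\mathbf e_l,\mathbf e_m\}_j=0\quad\text{whenever}\quad b_{kk}+b_{ll}=b_{mm}+b_{jj}.
\ee
If $b_{11}=b_{22}$, it says that $x\circ(y\circ z)$ vanishes identically. If $b_{11}\ne b_{22}$, it reads
\[c_{11}^2+c_{21}d_{11}=c_{22}^2+c_{12}d_{22}=c_{11}c_{12}+c_{22}d_{11}=c_{21}c_{22}+c_{11}d_{22}=0.\]

\begin{table}[ht]
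\renewcommand\arraystretch{1.25}\centering
\begin{tabular}{|c|l|c|c|}\hline
$r$&Coefficients (use the first line that applies)&$s^*$&Range in \cite{YZ}\\\hline
$r<0$&$(c_{ij})=0$ and divergence form&$-3/2$&$s\ge-13/12$\\
&$\chi_1=\chi_2=0$&$-1$&$s>-3/4$\\
&otherwise&$-3/4$&$s>-3/4$\\\hline
$0<r<\frac14$&$(c_{12},d_{21},d_{22})\ne0$&$0$&$s\ge0$\\
&all $c_{ij},d_{ij}$ except $c_{21}$ vanish&$-1$&$s>-3/4$\\
&otherwise&$-3/4$&$s>-3/4$\\\hline
$r=\frac14$&$(c_{21},d_*)\ne0$ and $\kappa=0$&$3/4$&$s\ge3/4$\\
&$(c_{21},d_*)\ne0$ and $\kappa>0$&$1/2$&$s\ge3/4$\\
&$d_*\ne0$ and $\kappa<0$&$1/4$&$s\ge3/4$\\
&$(c_{12},c_{21},d_{21},d_{22})\ne0$&$0$&$s\ge0$ or $s\ge3/4$\\
&$d_{11}\ne0$ and $\kappa>0$&$-1/2$&$s\ge3/4$\\
&otherwise&$-3/4$&$s\ge0$ or $s\ge3/4$\\\hline
$\frac14<r<1$&one of $c_{12},c_{21},d_{ij}$ is nonzero&$0$&$s\ge0$\\
&otherwise&$-3/4$&$s\ge0$\\\hline
$r=1$&not in divergence form&$0$&$s>0$\\
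&\eqref{null} holds&$-1$&$s>-3/4$\\
&otherwise&$-3/4$&$s>-3/4$\\\hline
\end{tabular}
\caption{The critical index}\label{tab}
\end{table}

\begin{theorem}\label{main}
Let $s^*$ be given by Table \ref{tab}.
\begin{enumerate}[(a)]
\item The problem \eqref{sys} is analytically well-posed in $\HH^s$ for all $s>s^*$. If $s^*\ge-\frac34$, this also holds for $s=s^*$.
\item Let $s<s^*$, or $s=s^*=-\frac32$. Then for no $T>0$ does the classical solution map extend to a $C^3$ map from a neighborhood of $0$ in $\HH^s$ to $C([0,T];\HH^s)$.
\end{enumerate}
\end{theorem}

Thus Question 1.1 of \cite{YZ} has a positive answer. Question 1.2 has a negative answer in general, and the table lists all the exceptions. Inserting the coefficients of the two models above gives the following.

\begin{corollary}
Add terms $b_{11}u_x$ and $b_{22}v_x$ to the Majda-Biello or the Hirota-Satsuma system, and let $\alpha=a_2/a_1$ in the original variables. The system is analytically well-posed in $\HH^s$ if and only if $s\ge s^*$, where:
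\begin{itemize}
\item $s^*=-\frac34$ if $\alpha<0$ or $\alpha>4$, and for the Majda-Biello system with $\alpha=1$;
\item $s^*=0$ in the other cases with $0<\alpha<4$;
\item $s^*=\frac34$, $\frac12$ or $\frac14$ if $\alpha=4$ and $b_{22}-b_{11}$ is zero, positive or negative, respectively.
\end{itemize}
\end{corollary}

\subsection{Remarks}

\begin{remark}\rm
The KdV terms $uu_x$ and $vv_x$ do not force $s^*\ge-\frac34$. The system
\[u_t+u_{xxx}=13(uu_x-vv_x)+5(uv)_x,\qquad v_t-v_{xxx}=13(vv_x-uu_x)+5(uv)_x\]
has $\chi_1=\chi_2=0$, so it is analytically well-posed for every $s>-1$. For the Hirota-Satsuma system, the factor which multiplies $c_{12}$ in $\chi_2$ vanishes at $a_1=-\frac18$. This is the value excluded in \cite{Dei}.
\end{remark}

\begin{remark}\rm
In \cite{YLZ} first order terms lower the index. They can also raise it. The system
\[u_t+4u_{xxx}+\beta u_x=2u_xv+uv_x,\qquad v_t+v_{xxx}=vv_x\]
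has $s^*=-\frac34$ for $\beta\le0$ and $s^*=-\frac12$ for $\beta>0$. The result of \cite{YZ} requires $s\ge\frac34$ here.
\end{remark}

\begin{remark}\rm
The only case not decided by Theorem \ref{main} is $s=s^*=-1$. Part (b) concerns smooth dependence on the data, and we make no claim about merely continuous dependence below $s^*$.
\end{remark}

\subsection{Organization}

Section \ref{pre} fixes notation and describes the resonances. Section \ref{est} states the multilinear estimates, and Section \ref{wp} deduces Theorem \ref{main}(a) from them. The estimates are proved in Section \ref{pf}. Section \ref{sharp} proves Theorem \ref{main}(b).

\section{Preliminaries}\label{pre}

We write $\la\xi\ra=1+|\xi|$ and normalize the Fourier transform so that products become convolutions. For dyadic $N\ge1$, $P_N$ is the projection to $N\le\la\xi\ra<2N$. We fix an even $\psi\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and $P$ is the multiplier $\psi(\xi)$. Let
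\[\phi_j(\xi)=a_j\xi^3-b_{jj}\xi,\qquad \LL=\mathrm{diag}(\p_t+a_j\p_x^3+b_{jj}\p_x),\]
let $S(t)$ be the group of $\LL$, and let $B'$ be the off-diagonal part of $(b_{ij})$. For a symbol $m=(m_j^{kl})$, let $[m](U,U')$ be the bilinear operator whose $j$-th component has Fourier transform
\[\sum_{k,l}\int_{\xi_1+\xi_2=\xi}m_j^{kl}(\xi_1,\xi_2)\wh{U_k}(\xi_1)\wh{U'_l}(\xi_2)\,d\xi_1.\]
Then \eqref{sys} becomes $\LL U+B'U_x=\frac12Q(U,U)$, where $Q=[iq]$ and
\[q_j^{kk}=c_{jk}(\xi_1+\xi_2),\qquad q_j^{12}(\xi_1,\xi_2)=q_j^{21}(\xi_2,\xi_1)=d_{j1}\xi_1+d_{j2}\xi_2.\]

The space $X_{s,b}$ has norm $\sum_j\|\la\xi\ra^s\la L\ra^b\wh{U_j}\|_{L^2}$, where $L=\tau-\phi_j(\xi)$ is the \emph{modulation} of the $j$-th component. From now on $b=\frac12+\eps$ with $\eps>0$ small. We use the standard linear estimates \cite[Section 2.6]{Tao}:
\be\label{lin}
\Big\|\psi(t)\Big(S(t)W_0+\int_0^tS(t-t')F\,dt'\Big)\Big\|_{X_{s,b}}\ls\|W_0\|_{\HH^s}+\|F\|_{X_{s,b-1}},
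\ee
\be\label{time}
\|\psi(t/T)F\|_{X_{s,b_1}}\ls T^{b_2-b_1}\|F\|_{X_{s,b_2}}\qquad(-\tfrac12<b_1\le b_2<\tfrac12,\ T\le1).
\ee

An \emph{interaction} consists of points $(\xi_i,\tau_i)$, $0\le i\le n$, with sum zero, and types $k_i\in\{1,2\}$. The indexes $i\geq1$ are the inputs, and the output is at $(\xi,\tau)=-(\xi_0,\tau_0)$. We set
\[N=\max|\xi_i|,\quad L_i=\tau_i-\phi_{k_i}(\xi_i),\quad H=\sum\phi_{k_i}(\xi_i)=-\sum L_i,\quad H^0=\sum a_{k_i}\xi_i^3,\]
and call $\nu_i=\phi_{k_i}'(\xi_i)$ the \emph{velocities}. For every real $\nu$,
\be\label{euler}
\sum_i\xi_i(\nu_i-\nu)=3H+O(N).
\ee
If $n=2$, two of the three types agree. Denote this type by $k$ and its two frequencies by $p,p'$. Let $l$ be the third type, and put $\zeta=p+p'$, $\eta=p-p'$. Then
\be\label{H}
H=\zeta\Big[\tfrac34a_k\eta^2+\big(\tfrac14a_k-a_l\big)\zeta^2+b_{ll}-b_{kk}\Big].
\ee
Fix a small $\vt>0$, then a small $\vt'>0$, and let $K_0$ be large. We divide the interactions with $n=2$ and $N\ge K_0$ into five regions.
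\begin{itemize}
\item LH: an input frequency is smaller than $\vt N$ in modulus.
\item HL: $|\xi_0|<\vt N$.
\item D: $r=\frac14$, the types are $\{1,1,2\}$, and $|\eta|\le\vt|\zeta|$.
\item NR and TR: the remaining interactions, with $|H^0|\ge\vt'N^3$ and $|H^0|<\vt'N^3$, respectively.
\end{itemize}

\begin{lemma}\label{geo}
\begin{enumerate}[(a)]
\item On LH and HL, let $\mu=\min|\xi_i|$. The velocity of the low frequency differs from the other two by $\gs N^2$. If the two high frequencies have different coefficients $a_k$, then $|H|\sim N^3$ and their velocities differ by $\gs N^2$. If the coefficients are equal, then $|H|\ls N^2\la\mu\ra$. In either case, if $\mu\ge1$ or $r\ne1$, then $|H|\gs N^2\mu$ and the two high velocities differ by $\gs N\mu$.
\item TR contains only the types $\{2,2,1\}$ with $0<r<1$ and the types $\{1,1,2\}$ with $\frac14<r<1$. On TR any two velocities differ by $\gs N^2$.
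\item On D we have $H=\frac34a_1\zeta(\eta^2-\kappa)$, and any two velocities differ by $\gs N|\eta|$ if $|\eta|\ge N^{-1/2}$. Moreover $q_2^{11}=c_{21}\zeta$, and $q_1^{12}=\frac12(d_{11}\eta-d_*\zeta)$ if $p$ denotes the input of type $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (c) follow by direct computation from \eqref{H} and $H=H^0+O(N)$. For (b), a zero of $H^0$ with $pp'\zeta\ne0$ satisfies $3a_k\eta^2=(4a_l-a_k)\zeta^2$ and $\eta\ne\pm\zeta$. Such zeros exist exactly when $a_l/a_k\ge\frac14$ and $a_l\ne a_k$. Outside D we have $\eta\neq0$, so the three numbers $a_{k_i}\xi_i^2$ are not all equal. Since $\sum\xi_i=\sum\xi_i\cdot a_{k_i}\xi_i^2=0$, no two of them are equal. Homogeneity and compactness give (b).
\end{proof}

By Table \ref{tab} and this lemma,
\be\label{qneg}
s^*<0\quad\Longrightarrow\quad q=0\text{ on TR}\quad\text{and}\quad|q|\ls|\eta|\text{ on D}.
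\ee

\section{Main results on multilinear estimates}\label{est}

\subsection{The systems with $s^*\ge-1$}

We look for the solution in the form
\[U=W+Z+V,\qquad Z=\tfrac12\Theta(W,W),\qquad V=\psi(t)\int_0^tG\,dt',\qquad\Theta=[\theta],\]
with $W\in X_{s,b}$. The symbol $\theta$ vanishes except where specified below.
\begin{itemize}
\item Class I: $s^*\ge0$, apart from Class II. Here $\theta=0$.
\item Class II: $r=\frac14$, $\kappa<0$ and $(c_{21},d_*)\ne0$. Here $\theta=q/H$ on the part of D where $|\eta|\le|\zeta|^{1/3}$. If $d_*=0$, this is done only for $\theta_2^{11}$.
\item Class III: $-1\le s^*<0$. Here $\theta=q/H^0$ on HL and NR.
\end{itemize}
We take $G=\frac12PQ(W,W)$ if $r=1$ and $s^*=0$. We take $G=PQ(W,Z)$ if $r=\frac14$ and $s^*<0$. In all other cases $G=0$. Since $\LL Z=\frac12[iH\theta](W,W)+\Theta(W,\LL W)$, the system for $0\le t\le1$ is
\be\label{Weq}
\LL W+\Theta(W,\LL W)=\Phi(W):=\tfrac12Q(U,U)-B'U_x-\tfrac12[iH\theta](W,W)-G-(\LL-\p_t)V.
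\ee
For $s>-1$ put $\delta=\min\{s+1,\frac18\}$ and $\gamma=\frac12-\delta$. Let $Y_s\subset X_{s,b-1}$ be the space with weight $\la\xi\ra^s\la L\ra^{b-1}\omega$, where
\[\omega=1+\la\xi\ra^\gamma\,\mathbf 1_{\{|L|\ge c_0\la\xi\ra^3\}}\quad\text{in Classes I and III},\qquad
\omega=\min\{\la L\ra,\la\xi\ra\}^{1/4}\quad\text{in Class II}.\]
The constant $c_0>0$ is small, depending on $\vt$ and $\vt'$. Note that $\omega\ls\la\xi\ra^\gamma$ in all classes.

A \emph{polynomial} in $W$ is a finite sum of bounded multilinear maps evaluated on the diagonal. We call an expression \emph{admissible} if it equals $\Phi_1+\Phi_2$, where $\Phi_1$ is a polynomial from $X_{s,b}$ to $X_{s,-3/10}$ (to $X_{s,0}$ in Class II), and $\Phi_2$ is a polynomial from $X_{s,b}$ to $Y_s$ with norms $O(K_0^{-c})$ for some $c>0$. The norms of $\Phi_1$ may depend on $K_0$.

\begin{theorem}\label{A}
Let $s\ge s^*\ge-1$ and $s>-1$, and let $\eps$ be small.
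\begin{enumerate}[(a)]
\item $\Theta$ maps $\HH^s\times\HH^s\to\HH^s$ and $X_{s,b}\times Y_s\to Y_s$. Its norms are $O(1)$ in Class II with $d_*=0$, and $O(K_0^{-c})$ otherwise.
\item $V$ is a polynomial from $X_{s,b}$ to $C_b(\R;\HH^s)$, and $\Phi$ is admissible.
\end{enumerate}
The same holds, uniformly in $\Xi\ge1$, when all norms carry the additional weight $\la\xi/\Xi\ra^5$.
\end{theorem}

\subsection{The systems with $s^*=-\frac32$}

Let $r<0$, $|b_{ij}|\le1$, and $s=-\frac32+\delta$ with $0<\delta\le\frac14$. The system reads
\be\label{Feq}
\LL U=F_x,\qquad F=(d_{11}uv-b_{12}v,\ d_{22}uv-b_{21}u),
\ee
and we take $F$ as the unknown. Fix a constant $C_0\gg\vt^{-3}$. Call $(\xi,\tau)$ \emph{inner} if $|\tau|\le C_0\la\xi\ra^3$, and \emph{outer} otherwise. With $L^{(j)}=\tau-\phi_j(\xi)$, define
\[n_j=\begin{cases}\la\xi\ra^{s+1}\Big(\la L^{(j)}\ra^{b-1}+\big(\la\xi\ra^{2+\delta}+|L^{(3-j)}|\big)^{b-1}\Big)&\text{on the inner set},\\[2pt]
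\la\xi\ra^\delta|\tau|^{-2/3}&\text{on the outer set}.\end{cases}\]

A \emph{wave} of type $k$ and frequency $N$ is a function $f(\xi,\tau)\ge0$, supported in $N\le\la\xi\ra<2N$, with $\|\la L^{(k)}\ra^bf\|_{L^2}\le1$. We write $I(f_0,\dots,f_n)$ for the integral of $\prod f_i(\xi_i,\tau_i)$ over $\sum\xi_i=\sum\tau_i=0$, or over the part of this set under discussion. Let
\[E_N(h)=\sup I\big(|h|\mathbf 1_{\{\text{inner},\ N\le\la\xi\ra<2N\}},f,f'\big),\]
where $f,f'$ run over the waves of both types with frequencies in $[\vt N/4,4N/\vt]$. The Banach space $\FF$ has norm
\be\label{Fnorm}
\|F\|_\FF=\sum_{j=1}^2\Big(\|n_j\wh{F_j}\|_{L^2}+\big\|\la\xi\ra^{s+1}\la L^{(j)}\ra^{-1}\wh{F_j}\big\|_{L^2_\xi L^1_\tau}+\sup_NN^{\frac\delta2-1}E_N(\wh{F_j})\Big).
\ee
Given $(U_0,F)$, let $U_j$ be the function whose spatial Fourier transform is
\be\label{duh}
\psi(t)e^{it\phi_j}\wh{U_{0,j}}+\psi(t)\int_{|L|\le1}\frac{e^{it\tau}-e^{it\phi_j}}{L}\,\xi\wh{F_j}\,d\tau+\int_{|L|>1}\frac{e^{it\tau}-\psi(t)e^{it\phi_j}}{L}\,\xi\wh{F_j}\,d\tau,
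\ee
with $L=L^{(j)}$. Then $U(0)=U_0$, and $\LL U=F_x$ for $|t|\le1$.

\begin{theorem}\label{B}
Let $\eps$ be small and $\|U_0\|_{\HH^s}+\|F\|_\FF\le1$. Then $U=(u,v)$ satisfies
\[\|U\|_{C_b(\R;\HH^s)}+\|(v,u)\|_\FF+\|(uv,uv)\|_\FF\ls1.\]
The same holds when all norms carry an additional even weight $m(\xi)\geq1$ with $m(\xi_1+\xi_2)\le m(\xi_1)m(\xi_2)$.
\end{theorem}

\section{Proof of the main result on well-posedness}\label{wp}

\begin{proof}[Proof of Theorem \ref{main}(a) for $s^*\ge-1$]
Fix $R$, and let $\|U_0\|_{\HH^s}<R$. We first solve $W_0+\frac12\Theta(W_0,W_0)=U_0$. For large $K_0$, Theorem \ref{A}(a) and the contraction principle give a solution which is analytic in $U_0$ and bounded in terms of $R$. Likewise, for $W$ in a fixed ball of $X_{s,b}$, a Neumann series inverts $\mathrm{Id}+\Theta(W,\cdot)$ on $Y_s$. In Class II with $d_*=0$, the operator $\Theta$ reads only first components and produces only a second component. There we have instead $W_0=U_0-\frac12\Theta(U_0,U_0)$ and $(\mathrm{Id}+\Theta(W,\cdot))^{-1}=\mathrm{Id}-\Theta(W,\cdot)$. All these bounds are independent of $K_0$.

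Write $\Phi=\Phi_1+\Phi_2$, and consider the equation
\[W=\psi(t)S(t)W_0+\psi(t)\int_0^tS(t-t')\big(\mathrm{Id}+\Theta(W,\cdot)\big)^{-1}\big(\psi(\cdot/T)\Phi_1(W)+\Phi_2(W)\big)\,dt'.\]
We have $\la L\ra^{b-1}\omega\ls\la L\ra^{\eps-1/3}$ in Classes I and III, and $\la L\ra^{b-1}\omega\ls\la L\ra^{\eps-1/4}$ in Class II. By \eqref{time}, the polynomial $\psi(\cdot/T)\Phi_1+\Phi_2$ has norms $O(C(K_0)T^c+K_0^{-c})$ in $Y_s$. Choose $K_0$ large and then $T$ small. By \eqref{lin}, the right side is then a contraction on a ball of $X_{s,b}$ whose radius depends only on $R$. Its fixed point is analytic in $U_0$ and solves \eqref{Weq} on $[0,T]$. Hence $U=W+Z+V\in C([0,T];\HH^s)$ is analytic in $U_0$, and $U(0)=U_0$. All frequency regions are symmetric about the origin, so $U$ is real.

If $U_0\in\HH^\infty$, its norm with the weight $\la\xi/\Xi\ra^5$ is less than $R$ for large $\Xi$. The same iteration converges in the weighted spaces. So $U\in C([0,T];\HH^{s+5})$ is a classical solution.
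\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a) for $s^*=-\frac32$]
Let $s>-\frac32$. The scaling $\lambda^{-2}U(\lambda^{-1}x,\lambda^{-3}t)$, with $\lambda=\lambda(R)$ large, makes the $b_{ij}$ and $\|U_0\|_{\HH^s}$ as small as we wish. Apply Theorem \ref{B} at $s_0=\min\{s,-\frac54\}$ with $m=\la\xi\ra^{s-s_0}$. Since $u$ depends only on $(u_0,F_1)$ and $v$ only on $(v_0,F_2)$, it gives a linear and a bilinear bound. They show that the second equation in \eqref{Feq} defines a contraction on a small ball of $\FF$. This gives an analytic solution map on $[0,1]$. The additional weight $\la\xi/\Xi\ra^5$ shows as before that smooth data give classical solutions.
\end{proof}

\section{Proofs of the multilinear estimates}\label{pf}

\subsection{Idea of the proofs}

The bilinear estimates of \cite{YZ} fail at low regularity for two different reasons. Resonant interactions give real obstructions. Nonresonant ones only place a part of the solution at high modulation. We remove that part by the normal form $Z$, a device going back to Shatah \cite{Sha85} and used for KdV-type equations in \cite{BIT,Dei}, among others. In Class III the resulting cubic term is controlled for $s>-1$, unless all four velocities nearly agree or $r=\frac14$. The numbers $\chi_k$ and the products in \eqref{null} are the values of its symbol where the velocities agree.

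The term $V$ avoids a logarithmic divergence at two endpoints. It lies in $L^2_xL^\infty_t$, the space used by Guo \cite{Guo09} for low frequencies. The weaker weight on the outer set and the $L^2_\xi L^1_\tau$ norm in \eqref{Fnorm} follow ideas of Bejenaru and Tao \cite{BT} and Kishimoto \cite{Kis09}.

\subsection{Auxiliary lemmas}

Unmarked norms are $L^2$ norms. The first lemma is standard.

\begin{lemma}\label{w}
Let $f_i$ be waves of frequencies $N_i$.
\begin{enumerate}[(a)]
\item $\|f_1\|_{L^2_\xi L^1_\tau}\ls1$ and $\|f_1\|_{L^1}\ls N_1^{1/2}$. Also $I(h,h',f_1)\ls M^{1/2}\|h\|\|h'\|$ if one of the three factors is supported in $|\xi|\ls M$.
\item $\|f_1*f_2*f_3\|\ls(N_1N_2N_3)^{-1/6}$ and $\|f_1*f_2\|\ls N_1^{-1/4}$. In the second bound it suffices that $\|\la L\ra^{1/4}f_2\|\le1$.
\item The part of $f_1*f_2$ coming from $|\nu_1-\nu_2|\ge\Gamma$ has norm $\ls\Gamma^{-1/2}$.
\item Suppose that on a set of frequencies $\la H\ra\gs\Lambda$, and that for each of the three pairs the convolution of waves restricted to this set has norm $\ls A$. Let $0\le\sigma\le b$. Then $I(f_0,f_1,f_2)\ls\Lambda^{-\sigma}A$ on this set, even if $f_0$ only satisfies $\|\la L\ra^\sigma f_0\|\le1$.
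\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the Cauchy-Schwarz and Young inequalities. A wave is an integrable superposition of free solutions multiplied by $e^{it\lambda}$. So (b) follows from the estimates
\[\||\p_x|^{1/6}e^{-t\p_x^3}g\|_{L^6_{x,t}}+\||\p_x|^{1/4}e^{-t\p_x^3}g\|_{L^4_tL^\infty_x}\ls\|g\|\]
of \cite{KPV91}, the embedding $X_{0,1/4}\subset L^4_tL^2_x$, and Bernstein's inequality at frequency $1$. First order terms only translate the solution. For (c), use the change of variables $(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\phi_{k_1}(\xi_1)+\phi_{k_2}(\xi_2))$, which has Jacobian at least $\Gamma$ and bounded multiplicity. In (d), the largest modulation satisfies $\la L_i\ra\gs\Lambda$. If $i\ne0$, then $\la L_0\ra^{-\sigma}\la L_i\ra^{-b}\le\la L_i\ra^{-\sigma}\la L_0\ra^{-b}$. In either case, place the $i$-th factor in $L^2$ and convolve the other two.
\end{proof}

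Unless another value is stated, we use (d) with $\sigma=\frac12$.

\begin{lemma}\label{four}
Let $I=I(f_0,f_1,f_2,f_3)$ for four waves, and let $N$ be large.
\begin{enumerate}[(a)]
\item Let all four frequencies be $\sim N$. Where some modulation is $\gs\Lambda$, we have $I\ls(N\Lambda)^{-1/2}$. Where two of the velocities differ by at least $\Gamma$, with $N\ls\Gamma\ls N^2$, we have $I\ls\Gamma^{-1}$.
\item If two frequencies are $\sim N$ and two are $\ll N$, then $I\ls N^{-2}$. If $r\ne\frac14$, the same holds when three are $\sim N$ and one is $\ll N$.
\end{enumerate}
Here the constant in $\ll$ is chosen after the constants in $\sim$.
\end{lemma}

\begin{proof}
(a) The first bound follows from Lemma \ref{w}(b). For the second, relabel so that $\nu_0\le\nu_1\le\nu_2\le\nu_3$, and put $\Delta=\nu_3-\nu_0\ge\Gamma$. If both $\nu_2-\nu_0$ and $\nu_3-\nu_1$ exceed $c\Delta$, apply Lemma \ref{w}(c) to these two pairs. Otherwise three velocities lie within $c\Delta$ of one another, and the fourth is at distance at least $(1-c)\Delta$ from them. For small $c$, \eqref{euler} gives $|H|\gs N\Gamma$. The first bound then yields $I\ls N^{-1}\Gamma^{-1/2}\ls\Gamma^{-1}$.

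(b) In the first case pair each low frequency with a high one, and use Lemma \ref{w}(c). For the second case, suppose three nonzero frequencies with sum zero have equal values of $a_{k_i}\xi_i^2$. Then $p=p'$ and $a_k=4a_l$, so $r=\frac14$. If $r\ne\frac14$, compactness therefore shows that two of the three high velocities differ by $\gs N^2$. Pair these two, and pair the third with the low frequency.
\end{proof}

To estimate a multilinear term, we take absolute values on the Fourier side and decompose dyadically. An input of frequency $N_i$ is then $N_i^{-s}c_{N_i}$ times a wave, with $(c_N)\in\ell^2$. The weights $\la\xi\ra$ and $\la\xi/\Xi\ra$ are submultiplicative. So a bound obtained in this way for one $s$ implies the bounds for larger $s$, and the weighted bounds. We mostly prove admissibility by one of two rules.

\smallskip\noindent{\bf Rule A.} A term is admissible if it is bounded in $X_{s,0}=L^2_t\HH^s$. It suffices to bound the dyadic pieces uniformly when the output frequency is comparable to the largest input frequency. Terms in which all frequencies are $\ls K_0$ fall under this rule by Lemma \ref{w}(a).

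\smallskip\noindent{\bf Rule B.} Test the term against $N_0^s\omega f_0$, where $f_0$ is a wave of frequency $N_0$. We call the result the \emph{contribution} of the dyadic piece. If every contribution is $O(N^{-c})$, where $N\gs K_0$ is the largest frequency and $c>0$ does not depend on $\eps$, then the term is admissible.

To justify Rule B, note that duality requires $\la L_0\ra^{b-1}h$ with $\|h\|\le1$ in place of $f_0$. This equals $(\la L_0\ra^{-b}h)^{1-\alpha}h^\alpha$ with $\alpha=2\eps/b$. With $h$ in place of $f_0$, the contribution is $O(N^C)$ by Lemma \ref{w}(a). H\"older's inequality gives $O(N^{-c/2})$ for small $\eps$, and the dyadic sum is $O(K_0^{-c/4})$.

\smallskip
In Class II we also need \emph{drifting waves}. They are defined like waves of frequency $N$, with $\phi_k$ replaced by $\phi_k(\xi)+\beta\xi+\beta'$, where $|\beta|\ls N^{2/3}$ and $|\beta'|\ls N^{5/3}$. Lemma \ref{w} holds uniformly for them. The velocities change by $O(N^{2/3})$, and $H$ changes by $O(N^{5/3})$. Hence the lower bounds on NR, on TR, and in Lemma \ref{geo}(a) for $\mu\ge1$ remain valid, as does the separation of low and high velocities.

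\subsection{Proof of Theorem \ref{A}: common terms and Class I}\label{common}

\noindent{\bf Step 1. The term $B'W_x$.} It is present only if $r\ne1$. Then one of the two modulations is $\gs N^3$, and the contribution is $\ls N^{1+\gamma-3/2}=N^{-\delta}$.

\smallskip\noindent{\bf Step 2. $Q(W,W)$ on LH.} Let $M$ be the low frequency. If $M=1$, Lemma \ref{w}(c) gains $N^{-1}$, which compensates $|q|\ls N$, and Rule A applies. If $M\ge2$, Lemmas \ref{geo}(a) and \ref{w}(c),(d) bound the contribution by
\be\label{LH}
N^{1+\gamma}M^{-s}(N^2M)^{-1/2}(NM)^{-1/2}=N^{\gamma-1/2}M^{-s-1}\le N^{-\delta}.
\ee

\noindent{\bf Step 3. $Q(W,W)$ on HL, NR and TR, for $s\ge0$.} On NR, and on HL with different input coefficients $a_k$, we have $|H|\gs N^3$. The contribution is $\ls N^{1+\gamma}N^{-3/2}N^{-1/4}$. On TR, Lemma \ref{w}(c) and Rule A apply. On HL with equal coefficients and $N_0\ge2$, the contribution is $\ls N^{1+\gamma}(N^2N_0)^{-1/2}(NN_0)^{-1/2}\le N^{-\delta}$.

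If the coefficients are equal and $N_0=1$, then $|q|\ls1$, unless $r=1$ and the system is not in divergence form. When $|q|\ls1$, Lemma \ref{w}(b) gives a summable bound in $L^2$. In the exceptional case this part is absent from $\frac12Q(W,W)-G=\frac12(1-P)Q(W,W)$.

\smallskip\noindent{\bf Step 4. $Q(W,W)$ on D, in Classes I and III.} We estimate this term in $X_{s,-3/10}$. Split D into blocks $|\eta|\sim h$, where $h\ge N^{-1/2}$ runs over a dyadic sequence and the first block is $|\eta|\ls N^{-1/2}$. By Lemmas \ref{geo}(c) and \ref{w}(b),(c), each pair has convolution norm $\ls(Nh)^{-1/2}$ on a block. By Lemma \ref{w}(d), it suffices to bound the sum over $h$ of
\be\label{block}
\sup|q|\cdot N^{-s}(Nh)^{-1/2}\big(\inf\la H\ra\big)^{-3/10}.
\ee
If $q$ does not vanish on D, the following cases cover Table \ref{tab}.
\begin{itemize}
\item $\kappa=0$, $|q|\ls N$, $s=\frac34$. Then \eqref{block} is $\ls(Nh^2)^{-1/4}$.
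\item $\kappa\le0$, $|q|\ls h$, $s=-\frac34$. Then $\la H\ra\gs Nh^2$, and \eqref{block} is $\ls(Nh^2)^{-1/20}$.
\item $\kappa>0$, and either $|q|\ls N$, $s=\frac12$, or $|q|\ls h$, $s=-\frac12$. Then $|q|N^{-s}\ls N^{1/2}\la h\ra$. The boundedly many blocks with $h\sim\sqrt\kappa$ give $O(1)$. On the others $|H|\gs N\la h\ra^2$, and \eqref{block} is $\ls N^{-3/10}\la h\ra^{2/5}h^{-1/2}$.
\end{itemize}
In each case the sum is bounded uniformly in $N$.

\smallskip\noindent{\bf Step 5. The terms containing $V$.} Local smoothing \cite{KPV91}, with Bernstein's inequality at bounded frequencies, gives
\be\label{ls}
\|P_NW\|_{L^\infty_xL^2_t}\ls N^{-1}\|P_NW\|_{X_{0,b}}.
\ee
We claim that $G$ is a polynomial with values in $L^2_xL^1_t$. The operator $P$ is bounded on this space, and only factors of comparable dyadic frequencies contribute to $G$. If $r=1$ and $s=0$, H\"older's inequality and \eqref{ls} give $\|G\|_{L^2_xL^1_t}\ls\sum c_N^2$.

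If $r=\frac14$ and $s=-\frac34$, then \eqref{theta} below and Lemma \ref{w}(b) give $\|P_NZ\|\ls\sum_{K\gs N}K^{-3/4}c_K^2$. Thus $Z\in L^2_t\HH^{s+1}$, and
\[\|G\|_{L^2_xL^1_t}\ls\sum_NN^{3/4}c_N\sum_{K\gs N}K^{-3/4}c_K^2\ls\|W\|_{X_{s,b}}^3.\]
The claim follows for these and all larger $s$.

So $V$ is supported in $|t|\le2$, has frequencies $|\xi|\le2$, and lies in $L^2_xL^\infty_t\cap L^\infty_{x,t}\cap C_tL^2_x$ together with its $x$-derivatives. By \eqref{ls}, the terms $Q(V,W)$, $Q(V,Z)$, $Q(V,V)$, $B'V_x$ and $(\LL-\p_t)V$ are bounded in $L^2_t\HH^s$. Multiplication by $V$ moves frequencies by at most $2$, so these bounds hold in the weighted norms too.

\smallskip
In Class I we have $Z=0$, and Steps 1--5 prove the theorem.

\subsection{Proof of Theorem \ref{A}: Class II}

We may take $s=\frac14$ if $d_*\ne0$, and $s=0$ if $d_*=0$. Here $V=0$. On D we have $|H|\sim N\la\eta\ra^2$, so $|\theta|\ls\la\eta\ra^{-2}$.

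\smallskip\noindent{\bf Bounds for $\Theta$.} For fixed output frequency, $\|\theta\|_{L^2(d\xi_1)}\ls1$. By Cauchy-Schwarz,
\be\label{CS}
\int_{\xi_0+\xi_1+\xi_2=0}|\theta|\,g_0(\xi_0)g_1(\xi_1)g_2(\xi_2)\ls\|g_0\|\|g_1\|\|g_2\|.
\ee
Hence $\Theta$ has norm $O(K_0^{-s})$ on $\HH^s$. For $\Theta(W,F)$, give $F$ the index $1$ and $W$ the index $2$. Put $\varpi(L)=\la L\ra^{b-1}\min\{\la L\ra,N\}^{1/4}$, which decreases in $|L|$. We must bound the trilinear form on $L^2$ with kernel
\[N^{-s}|\theta|\,k,\qquad k=\varpi(L_0)\varpi(L_1)^{-1}\la L_2\ra^{-b}.\]
If $\la L_1\ra\ls\la L_0\ra$, then $k\ls\la L_2\ra^{-b}$. If $\la L_0\ra\ls\la L_1\ra\ls\la L_2\ra$, then $k\ls\la L_0\ra^{-b}$. In both cases we integrate in the $\tau_i$ and use \eqref{CS}. Otherwise $\la L_1\ra\sim|H|$. Since $\varpi(L_0)\le N^{b-1/2}\la L_0\ra^{-1/4}$, we then have $|\theta|k\ls N^{1/4}\la L_0\ra^{-1/4}\la L_2\ra^{-b}$, and Lemma \ref{w}(b) applies. The norm is again $O(K_0^{-s})$, which proves (a).

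\smallskip\noindent{\bf Structure of $Z$.} Use $\eta$ as the integration variable in $\wh Z$. For fixed $\eta$, the frequencies $\xi_1,\xi_2$ and the function $H$ are affine in the output frequency $\xi$. The slope of $H$ is $O(N^{2/3})$, and $|H|\ls N^{5/3}$. Moreover $\tau-\phi_j(\xi)-H=L_1+L_2$.

For input waves $f_i$, let $g_i(\xi_i)=\|\la L_i\ra^bf_i(\xi_i,\cdot)\|_{L^2_\tau}$. The space $L^2(\la L\ra^{2b}dL)$ is a convolution algebra. So the integrand at fixed $\eta$ is a drifting wave times a factor $\ls\la\eta\ra^{-2}\|g_1(\xi_1)g_2(\xi_2)\|_{L^2_\xi}$. By Cauchy-Schwarz, the integral of this factor in $\eta$ is $O(1)$. Thus $|\wh{P_NZ}|$ is dominated by a superposition of drifting waves of total mass $N^{-2s}c_N'$, with $(c'_N)\in\ell^1$.

Steps 1--3 apply to drifting waves. Hence $B'U_x$ and the part of $Q(U,U)$ outside D are admissible.

\smallskip\noindent{\bf The region D.} For the types on which $\theta$ is used, $q-H\theta$ is supported in blocks with $h\gs N^{1/3}$. Their contribution is
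\[\ls N^{5/4}(Nh^2)^{-1/2}(Nh)^{-1/2}=N^{1/4}h^{-3/2},\]
which sums to $O(N^{-1/4})$.

If $s=\frac14$, the terms $Q(W,Z)$ and $Q(Z,Z)$ remain. Apply Lemma \ref{w}(b) to three waves in the first term, and to two drifting waves in the second. Their dyadic pieces have $L^2_t\HH^s$ norms $\ls N^{1-2s-1/2}=1$ and $\ls N^{1-3s-1/4}=1$, so Rule A applies.

If $s=0$, then $Z$ has type $2$, and only the first component of $Q(U,U)$ remains. Its symbol is $O(|\eta|)$. For $|\eta|\le N^{1/4}$, Lemma \ref{w}(b) bounds it in $L^2$. For $|\eta|\sim h\ge N^{1/4}$, the velocities differ by $\gs Nh$ in spite of the drift. Lemma \ref{w}(c) gives $\sum_{h\ls N}h(Nh)^{-1/2}\ls1$, and Rule A applies again. \qed

\subsection{Proof of Theorem \ref{A}: Class III}

We work at $s=-1+\delta$ unless stated otherwise, so that $N_0^s\omega\ls N_0^{-1/2}$. If $a_k=a_l$, then $q_j^{kl}$ is a constant multiple of $\xi$, and $H^0=\xi\big((a_k-a_j)\xi^2-3a_k\xi_1\xi_2\big)$. So the factor $\xi$ cancels in $\theta$. Consequently, on the support of $\theta$, both inputs have a common size $K\gs K_0$, and
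\be\label{theta}
|\theta|\ls K^{-2},\qquad |\theta|K^{-2s}\ls K^{-2\delta}.
\ee

\noindent{\bf Bounds for $\Theta$.} On $\HH^s$, Bernstein's inequality bounds a dyadic piece by $K^{-2\delta}N_0^{s+1/2}$, which suffices. For $\Theta(W,F)$, with indexes as before, the kernel is at most
\[K^{-2\delta}N_0^s\,\frac{\omega_0}{\omega_1}\,k,\qquad k=\la L_0\ra^{b-1}\la L_1\ra^{1-b}\la L_2\ra^{-b}.\]
If $\la L_1\ra\ls\la L_0\ra+\la L_2\ra$, then $k\ls\la L_2\ra^{-b}+\la L_0\ra^{-b}$, and Lemma \ref{w}(a) gives $K^{-2\delta}$. Otherwise $\la L_1\ra\sim|H|$ and $k\ls|H|^b\la L_0\ra^{-b}\la L_2\ra^{-b}$. We then convolve the factors $0$ and $2$, and there are three cases.
\begin{itemize}
\item On HL with equal coefficients, the bound is $K^{-2\delta}N_0^{-1/2}(K^2N_0)^bK^{-1}\ls K^{-2\delta+3\eps}$.
\item On HL with different coefficients, $\omega_1\sim K^\gamma$ because $c_0$ is small. The bound is $K^{-2\delta+3b-\gamma-1}=K^{-\delta+3\eps}$.
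\item On NR, $\omega_1\sim K^\gamma$, and $\omega_0=1$ because $\la L_0\ra\ll K^3$. The bound is $K^{-2\delta+s+3b-\gamma-1/4}=K^{-1/4+3\eps}$.
\end{itemize}
This proves (a).

\smallskip\noindent{\bf Quadratic terms.} By \eqref{qneg}, Steps 1, 2, 4 and 5 handle $B'W_x$, $[i(q-H^0\theta)](W,W)$ and the terms with $V$. The other quadratic terms are $B'Z_x$ and $[i(H-H^0)\theta](W,W)$. Their symbols are $O(K^{-1})$. On HL, convolving $f_0$ with an input gives a contribution $\ls K^{-1-2s}K^{-1}=K^{-2\delta}$. On NR, the $L^2_t\HH^s$ norm is $\ls K^{-1-s-1/4}\le1$.

\smallskip\noindent{\bf The quartic term $Q(Z,Z)$.} Let the two pairs of inputs have sizes $K'\le K$. The contribution is $\ls K^{1-2\delta}N_0^{-1/2}I$. If $N_0\sim K$, convolve $f_0$ with the two inputs of size $K$, and convolve the other two. Lemma \ref{w}(b) gives $I\ls K^{-1/2}$. If $N_0\ll K$, convolve $f_0$ with one input of size $K$, and convolve the other three. This gives $I\ls K^{-1}$. In both cases the contribution is $\ls K^{-2\delta}$.

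\smallskip\noindent{\bf The cubic term $Q(W,Z)-G$, separated frequencies.} Let the inputs $1,2$ form $Z$ and have size $K$. The contribution is
\[\ls(N_0+N_3)K^{-2\delta}N_3^{1-\delta}N_0^{-1/2}I.\]
If $N_0\sim N_3\gg K$, Lemma \ref{four}(b) bounds it by $N_0^{-1/2}$. If $N_0,N_3\ls K$ and at least one of them is $\ll K$, the same lemma bounds it by $K^{-3\delta}$, with one exception: $r=\frac14$ and exactly one of $N_0,N_3$ is $\ll K$.

In the exceptional case $s^*\ge-\frac34$, so we may work at $s=-\frac34$, with $\gamma=\frac38$. The contribution is $\ls K^{5/4}N_0^{-3/8}I$. Pairing the low frequency with a high one gives $I\ls K^{-1}K^{-1/4}$, which suffices if $N_0\sim K$. The piece $N_0=1$ is removed by $G$.

Let $2\le N_0\ll K$. Where some modulation is at least $cK^2$, Lemma \ref{w}(b) gives $I\ls K^{-1}K^{-1/3}$. Elsewhere use \eqref{euler} with $\nu=\nu_1$. Since $|\xi_0||\nu_0-\nu_1|\gs K^2$, for small $c$ two of the three high velocities must differ by $\gs K$. Lemma \ref{w}(c) then gives $I\ls K^{-1/2}K^{-1}$. So the contribution is $\ls K^{-1/12}$.

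\smallskip\noindent{\bf The cubic term, comparable frequencies.} Now all four frequencies are $\sim K$, and the symbol is $O(K^{-1})$. At $s=-\frac34$, Lemma \ref{w}(b) bounds the $L^2_t\HH^s$ norm by $K^{-1-2s-1/2}=1$. This finishes the proof when $s^*\ge-\frac34$.

Let $s^*=-1$. If $0<r<\frac14$, only $c_{21}$ is nonzero, and $Q(W,Z)=0$. So assume $r<0$ or $r=1$. By Rule A we may also assume $K\gg K_0$. The contribution is $\ls K^{1-2\delta}\omega I$. Where $\omega>1$ we have $|L_0|\gs K^3$, and Lemma \ref{four}(a) gives $I\ls K^{-2}$, which suffices. So assume $\omega=1$.

Fix a small $c_1>0$. Where two velocities differ by at least $c_1|\xi|$, Lemma \ref{four}(a) gives $I\ls K^{-1}$, which suffices. The remaining set is symmetric in the three inputs. On it, up to a permutation,
\[(\xi_1,\xi_2,\xi_3)=(\xi,\xi,-\xi)+O(c_1),\]
and if $r<0$ all four types agree. On this set we may replace the symbol by its symmetrization $\frac i6\mathcal C$, where
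\be\label{C}
\mathcal C_j^{k_1k_2k_3}(\xi_1,\xi_2,\xi_3)=\sum_{\rm cyclic}\ \sum_{m=1}^2q_j^{k_3m}(\xi_3,\xi_1+\xi_2)\,\Big(\frac q{H^0}\Big)_m^{k_1k_2}(\xi_1,\xi_2).
\ee
This function is homogeneous of degree $-1$ and smooth near $(1,1,-1)$. For $r<0$,
\be\label{Cneg}
\mathcal C_1^{111}(1,1,-1)=\frac{2(c_{11}^2+c_{21}d_{11})}{3a_1}-\frac{c_{11}^2}{3a_1}+\frac{c_{21}(2d_{12}-d_{11})}{a_1-4a_2}=\frac{\chi_1}{3a_1},
\ee
and by symmetry $\mathcal C_2^{222}(1,1,-1)=\chi_2/(3a_2)$. For $r=1$,
\be\label{Cone}
\mathcal C_j^{klm}(1,1,-1)=\frac1{3a_1}\{\mathbf e_k,\mathbf e_l,\mathbf e_m\}_j.
\ee
If $r=1$ and $\beta:=b_{kk}+b_{ll}-b_{mm}-b_{jj}\ne0$, then $H=-\beta\xi+O(c_1^2K)+O(1)$. For small $c_1$ we get $|H|\gs K$, and Lemma \ref{four}(a) gives $I\ls K^{-1}$ again.

In every other case the hypothesis $s^*=-1$ says that $\mathcal C(1,1,-1)=0$. Hence $|\mathcal C|\ls K^{-2}$ on the remaining set. Since $I\ls K^{-1/2}$, its contribution is $\ls K^{-1/2}$. This completes the proof of Theorem \ref{A}. \qed

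\subsection{Proof of Theorem \ref{B}}

All bounds below use absolute values on the Fourier side, so the weighted statement follows from the unweighted one. Recall that $s+1=\delta-\frac12$, and that TR and D are empty.

\smallskip\noindent{\bf Step 1. Decomposition of $U$.} By \eqref{duh} and \eqref{Fnorm},
\[|\wh{U_j}|\ls|\xi|\la L\ra^{-1}|\wh{F_j}|+\la L\ra^{-10}g(\xi),\qquad L=L^{(j)},\qquad\|\la\xi\ra^sg\|\ls1.\]
So $\la\xi\ra^s\wh U\in L^2_\xi L^1_\tau$, which gives the bound in $C_b(\R;\HH^s)$.

Fix $c_2>0$ small. Let $w$ consist of the second term for $|\xi|<1$, together with everything else on the right side that lies in $|L|\le c_2\la\xi\ra^3$. Let $y$ be the rest. The dyadic piece $w_N$ is $N^{3/2-\delta}c_N$ times a wave, and for $N\ge2$ it is supported in $|L|\le c_2\la\xi\ra^3$. The piece $y_N$ satisfies
\begin{gather}
\|y_N\|+\big\||\xi|^{-1}\la L\ra^{1/3}y_N\big\|\ls N^{-\delta},\label{y1}\\
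\big\|(N^{2+\delta}+|L^{(3-j)}|)^{-1/2}y_N\big\|\ls N^{-3/2-\delta},\label{y2}\\
I(y_N,f,f')\ls N^{-1-\delta/2}\quad\text{for $f,f'$ as in the definition of $E_N$}.\label{y3}
\end{gather}
Indeed, these are clear for the part coming from $g$. For the other part, $y\ls N^{-2}|\wh{F_j}|$ on the inner set, where the three bounds follow from \eqref{Fnorm}. On the outer set $|L^{(1)}|\sim|L^{(2)}|\sim|\tau|$, which gives \eqref{y1} and \eqref{y2}. There one of $f,f'$ has modulation $\gs N^3$, so \eqref{y3} follows from Lemma \ref{w}(a).

\smallskip\noindent{\bf Step 2. The linear term.} We bound $U_{3-j}$ in the $j$-th norm of \eqref{Fnorm}. For $y$ this follows from $n_j\ls\la\xi\ra^{\delta-1/2}$, \eqref{y1} and Lemma \ref{w}(b). For $w$ at bounded frequencies it is immediate. On the support of $w_N$ with $N$ large, we have $|L^{(j)}|\sim N^3$ and $n_j\ls N^{s+1+(2+\delta)(b-1)}\le N^s$. This controls the first two norms. Among three frequencies of size $N$ with sum zero, two velocities differ by $\gs N^2$, as in Lemma \ref{four}(b). So $E_N(w)\ls N^{1/2}$.

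\smallskip\noindent{\bf Step 3. The first two norms of $uv$.} The two inputs now have different types. Both norms are dominated by $\sum_k\|\la\xi\ra^{s+1}\la L^{(k)}\ra^{b-1}\wh{uv}\|$. So, as in Rule B, it suffices to gain a power of the largest frequency $N$ when testing against $N_0^{\delta-1/2}f_0$, where $f_0$ is a wave of either type. The crude $L^2$ bound $O(N^C)$ needed for that rule follows from \eqref{y1}, the embedding $X_{0,1/3}\subset L^4_tL^2_x$ and Bernstein's inequality. It also handles $N\ls K_0$, where $K_0$ is now a fixed constant.

\emph{The term $y*y$.} Lemma \ref{w}(a) gives the contribution $N_0^{\delta-1/2}(N_1N_2)^{-\delta}(\min N_i)^{1/2}\ls N^{-\delta}$.

\emph{The term $w*y$.} Give $w$ the index $1$. On NR, \eqref{y3} gives $N^{-\delta/2}$. If $w$ has the low frequency, convolve it with $f_0$. This gives $N^{\delta-1/2}N_1^{3/2-\delta}N^{-\delta}N^{-1}\le N^{-\delta}$.

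On HL, let $L'$ be the modulation of $y$ relative to the type of $w$. Then $L_0+L_1+L'=O(N^2N_0)$, so
\be\label{Lp}
(N^{2+\delta}+|L'|)^{1/2}\ls N^{1+\delta/2}N_0^{1/2}+|L_0|^{1/2}+|L_1|^{1/2}.
\ee
Use \eqref{y2}, with Lemma \ref{w}(c) for the first term on the right and Lemma \ref{w}(a) for the other two. The contribution is
\[\ls N_0^{\delta-1/2}N^{3/2-\delta}N^{-3/2-\delta}\cdot N^{\delta/2}N_0^{1/2}\le N^{-\delta/2}.\]

If $y$ has the low frequency, split it into $|\xi_2|\sim\mu$ with $\mu\in2^{\mathbb Z}$. The weights of the two high frequencies multiply to $N$. Where $\la L_2\ra\gs N^2\mu$, \eqref{y1} and Lemmas \ref{geo}(a) and \ref{w}(c) give
\[N\la\mu\ra^{-\delta}\mu(N^2\mu)^{-1/3}(N\mu)^{-1/2}=\la\mu\ra^{-\delta}(\mu/N)^{1/6}.\]
Elsewhere this part of $y$ is $O(\la\mu\ra^{-\delta}\mu(N^2\mu)^{b-1/3})$ times a wave, and one of the high frequencies has modulation $\gs N^2\mu$. Place that factor in $L^2$ and convolve $y$ with the other. This gives $\la\mu\ra^{-\delta}(\mu/N)^{2/3}$. The sum over $\mu\ls N$ is $O(N^{-\delta/2})$.

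\emph{The term $w*w$.} On LH, argue as in Step 2 of Section \ref{common} with $\gamma=0$. The left side of \eqref{LH} becomes $N^{-1/2}M^{1/2-\delta}\le N^{-\delta}$. On NR and HL, the input velocities differ by $\gs N^2$. Since $c_2$ is small, the output satisfies $|L^{(1)}|\sim|L^{(2)}|\sim N^3$. We estimate the two norms directly. We have $n_j\ls N_0^\delta N^{-2+3\eps}$, since the output can be inner only if $N_0\sim N$. By Lemma \ref{w}(c), the first norm is
\[\ls N_0^\delta N^{-2+3\eps}N^{3-2\delta}N^{-1}\ls N^{-\delta+3\eps}.\]
By Lemma \ref{w}(a), the second is $\ls N_0^{\delta-1/2}N^{-3}N^{3-2\delta}N_0^{1/2}\ls N^{-\delta}$.

\smallskip\noindent{\bf Step 4. The third norm of $uv$.} We show $E_N(\wh{uv})\ls N^{1-\delta}$, where $N$ is now the output frequency. Note that $\max\{N_1,N_2\}\gs N$ and $\|f*f'\|_{L^1}\ls N$.

For $y*y$, we get $\sum N(N_1N_2)^{-\delta}\ls N^{1-\delta}$.

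For $w*y$ with $N_1\ls N$, Lemma \ref{w}(b) gives $\sum N_2^{-\delta}N_1^{4/3-\delta}N^{-1/3}\ls N^{1-\delta}$. Let $N_1\sim N_2=K\gg N$. The output is inner, so \eqref{Lp} becomes $(K^{2+\delta}+|L'|)^{1/2}\ls K^{1+\delta/2}N^{1/2}+|L_1|^{1/2}$. A wave $f_1$ of frequency $K$ satisfies $\|f_1*f*f'\|\ls K^{-1}N^{1/2}$. Hence \eqref{y2} gives $K^{-2\delta}(K^{\delta/2}N+N)$, whose sum over $K\gg N$ is $\ls N^{1-\delta}$.

For $w*w$, inputs of size $K\gg N$ produce an outer output and do not contribute. Otherwise at least three of the four waves have frequency $\sim N$. Lemma \ref{four} gives $I\ls N^{-2}$: use (b) if the fourth frequency is $\ll N$, and otherwise (a) with $\Gamma\sim N^2$, since the inputs have different types. The total is $\ls N^{3-2\delta}N^{-2}$. \qed

\section{Sharpness of the critical indexes}\label{sharp}

We prove Theorem \ref{main}(b) by testing Picard iterates, following Bourgain \cite{Bou97}. Examples of the kind used for the indexes $0,\frac14,\frac12,\frac34$ appear for the Majda-Biello system in \cite{Oh09,YLZ}, and the interaction used for $-1$ is the one exploited in \cite{Mol11}.

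Suppose a $C^3$ extension exists, and shrink $T\le1$ if necessary. By part (a) at high regularity and uniqueness, its second and third derivatives at $0$ agree on $\HH^\infty$ with the symmetric multilinear Picard iterates. These are therefore bounded from $\HH^s$ to $C([0,T];\HH^s)$. By multilinearity they are bounded on complex data as well.

The linear flow is $e^{itA(\xi)}$, with $A(\xi)=\mathrm{diag}(a_j)\xi^3-(b_{ij})\xi$. For large $|\xi|$, this matrix has real eigenvalues $\lambda_j=\phi_j+O(|\xi|^{-1})$ and eigenvectors $\mathbf e_j+O(\xi^{-2})$. If $r=1$ it is diagonal for all $\xi$. We use this basis, and remove the factor $e^{it\lambda_j(\xi)}$ from the output. Then $q$ and $H$ are replaced by real symbols $\tilde q$ and $\tilde H$. They differ from $q$ and $H$ by $O(N^{-1})$ when all frequencies are $\sim N$.

We test the $n$-th iterate on eigenvectors multiplied by the indicators of $n$ frequency intervals of length $\ell\le1$, at distance $\sim N$ from $0$. Suppose that on the product of the intervals its multiplier, times a fixed unimodular constant, has real part at least $m>0$. If the output frequency has size $N_0\geq1$, then
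\be\label{test}
m\,\ell^{(n-1)/2}N_0^sN^{-ns}\ls1.
\ee
Below, $c>0$ is a small fixed constant and $N\to\infty$.

\subsection{The second iterate}

Its multiplier is $i\tilde q\int_0^te^{it'\tilde H}dt'$.

\smallskip\noindent{\bf Resonant interactions.} If $|\tilde H|\le1$ and $\tilde q$ has a fixed sign, we may take $t=T$ and $m\sim\inf|\tilde q|$.
\begin{enumerate}[(1)]
\item Suppose that $0<r<1$ and $(c_{12},d_{21},d_{22})\ne0$, or that $\frac14<r<1$ and $(c_{21},d_{11},d_{12})\ne0$. For the corresponding types, $H^0$ vanishes simply on two distinct lines, by \eqref{H}. A nonzero linear form $q$ cannot vanish on both. Near the line where it does not, $\tilde H$ has a zero at distance $\sim N$ from the origin. Since $|\nabla\tilde H|\ls N^2$, we take $\ell=cN^{-2}$ and $m\sim N$. Then \eqref{test} gives $s\ge0$.
\item Let $r=1$ and $d_{j1}\ne d_{j2}$. For inputs of types $1,2$ with $\xi_1=N$, the function $H$ has a zero with $\xi=O(N^{-1})$. Taking $\ell=cN^{-2}$, $m\sim N$ and $N_0=1$ gives $s\ge0$.
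\item Let $r=\frac14$ and $\kappa=0$. In D take $\ell=cN^{-1/2}$, with intervals on which $\ell\le\eta\le4\ell$. If $(c_{21},d_*)\ne0$, then $m\sim N$, so $s\ge\frac34$. If $d_*=0\ne d_{11}$, then $m\sim N^{-1/2}$, so $s\ge-\frac34$.
\item Let $r=\frac14$ and $\kappa>0$. In D take $\ell=cN^{-1}$ and $\eta=\sqrt\kappa+O(\ell)$. If $(c_{21},d_*)\ne0$, then $m\sim N$, so $s\ge\frac12$. If $d_*=0\ne d_{11}$, then $m\sim1$, so $s\ge-\frac12$.
\end{enumerate}

\noindent{\bf Nonresonant interactions.} If $|\tilde H|\gg1$, we integrate the iterate over $t\in[0,T]$. The multiplier becomes $-(\tilde q/\tilde H)(T+O(|\tilde H|^{-1}))$.
\begin{enumerate}[(1)]\setcounter{enumi}{4}
\item Let $r=\frac14$, $\kappa<0$ and $c_{21}\ne0$. Take two inputs of type $1$ in $[N,N+1]$. Then $m\sim1$, so $s\ge0$.
\item Take $\xi_1\in[N,N+1]$ and $\xi_2\in[R_0-N,R_0-N+1]$, with $R_0$ a large constant. If $(c_{ij})\ne0$, or if $r=1$ in divergence form, some choice of types has $|\tilde q|\sim1$ and $|\tilde H|\sim N^2$. If $r\ne1$ and the system is not in divergence form, some choice has $|\tilde q|\sim N$ and $|\tilde H|\sim N^3$. So $m\sim N^{-2}$ and $N_0\sim1$, which gives $s\ge-1$.
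\item Let $s^*=-\frac32$. Take the intervals $[N,2N]$ for type $1$ and $[-2N,-N]$ for type $2$. For $R_0\le\xi\le\vt N$, one component of the multiplier has a real part of fixed sign and of size $\xi N^{-3}$. The output is therefore $\gs\xi N^{-2}$ in modulus, while each datum has norm $\sim N^{s+1/2}$. Hence
\[N^{-3-2s}\Big(\int_{R_0}^{\vt N}\xi^{2+2s}\,d\xi\Big)^{1/2}\ls1,\]
which forces $s>-\frac32$.
\end{enumerate}
This settles all lines of Table \ref{tab} except those with $s^*=-\frac34$ or $s^*=\frac14$. By (3), it also settles the case $s^*=-\frac34$ with $r=\frac14$, $\kappa=0$ and $d_{11}\ne0$.

\subsection{The third iterate}

Let $\ell=cN^{-1/2}$, and take
\[\xi_1\in\rho N+[0,\ell],\qquad\xi_2\in N+[0,\ell],\qquad\xi_3\in-N+[\ell,2\ell].\]
We use two configurations.
\begin{itemize}
\item[(S)] $\rho=1$, and all four types agree. If $r=1$, we allow any types with $b_{k_1k_1}+b_{k_2k_2}=b_{k_3k_3}+b_{jj}$.
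\item[(X)] $0<r\le\frac14$, $\rho=\sqrt r$, the input types are $(1,2,2)$, and the output type is $1$.
\end{itemize}
In both, the four velocities agree up to $O(N\ell)$. So the four-wave resonance function satisfies $|\tilde H|\ls c^2+o(1)$.

The multiplier at time $T$ is a sum over the choice of the pair of inputs that interacts first. If this pair produces a frequency of size $N$, each intermediate type contributes
\be\label{third}
-\tilde q_{\rm out}\tilde q_{\rm in}\int_0^Te^{it\tilde H_{\rm out}}\int_0^te^{it'\tilde H_{\rm in}}\,dt'dt
=i\frac{\tilde q_{\rm out}\tilde q_{\rm in}}{\tilde H_{\rm in}}\Big(\int_0^Te^{it\tilde H}dt+O(|\tilde H_{\rm out}|^{-1})\Big),
\ee
where $\tilde H=\tilde H_{\rm in}+\tilde H_{\rm out}$.

Otherwise the pair produces a frequency $\xi'\in[\ell,3\ell]$, at which we keep the original coordinates. Let $\Omega$ be the sum of the two input eigenvalues. Then $\Omega=3a_{k_3}N^2\xi'(1+o(1))$, which has size $N^{3/2}$. The multiplier of the second iterate is
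\[(\Omega-A(\xi'))^{-1}\big(e^{it\Omega}-e^{itA(\xi')}\big)\big(q_{\rm in}+O(N^{-1})\big),\qquad A(\xi')=O(\ell),\quad q_{\rm in}=O(\ell).\]
The outer integration carries the phase $e^{it(\tilde H-\Omega)}$, so the term with $e^{itA(\xi')}$ gains a factor $N^{-3/2}$. The other term gives $i\,q_{\rm out}(q/H^0)_{\rm in}\int_0^Te^{it\tilde H}dt+o(N^{-1})$, summed over the intermediate types.

\smallskip\noindent{\bf The case $s^*=-\frac34$.} Suppose $H^0_{\rm in}$ vanishes at $(\rho,1,-1)$ for a high intermediate frequency. Then so does $H^0_{\rm out}$, and both interactions lie in TR or D. By \eqref{qneg}, each $\tilde q$ is $O(N^{-1})$, except on D with $d_{11}\ne0$, where it is $O(N^{-1/2})$. In that exception we may assume $\kappa<0$, so $|\tilde H_{\rm in}|\sim N$. In all cases \eqref{third} is $o(N^{-1})$. Hence the multiplier equals
\[iN^{-1}\mathcal C(\rho,1,-1)\int_0^Te^{it\tilde H}dt+o(N^{-1}),\]
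where $\mathcal C$ is given by \eqref{C} with these resonant terms omitted. If $\mathcal C(\rho,1,-1)\ne0$, then \eqref{test} gives $N^{-3/2-2s}\ls1$, that is, $s\ge-\frac34$.

For $r<0$ and $r=1$, a configuration (S) with $\mathcal C\ne0$ exists by \eqref{Cneg} and \eqref{Cone}. Let $0<r<1$, so that $c_{12}=d_{21}=d_{22}=0$. If $c_{22}\ne0$, then (S) with type $2$ gives $\mathcal C=c_{22}^2/(3a_2)$. If $c_{22}=d_{11}=d_{12}=0$, then $c_{11}\ne0$ by Table \ref{tab}, and (S) with type $1$ gives $\mathcal C=c_{11}^2/(3a_1)$.

In the remaining case $c_{22}=0$, $(d_{11},d_{12})\ne0$ and $r\le\frac14$. Configuration (X) gives
\be\label{X}
\mathcal C=-\frac1{a_1}\sum_{\sigma=\pm1}\frac{\sigma\,(d_{11}\rho+\sigma d_{12})\big(d_{11}(\rho+\sigma)-\sigma d_{12}\big)}{(\rho+\sigma)(2\rho+\sigma)}.
\ee
For $r<\frac14$ this equals
\[-\frac{2\rho\,\big[(1-r)d_{11}^2-3d_{11}d_{12}+3d_{12}^2\big]}{a_1(1-r)(1-4r)}.\]
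The quadratic form in brackets has discriminant $12r-3<0$, so $\mathcal C\ne0$. For $r=\frac14$, the term $\sigma=-1$ is resonant and is omitted. Since $d_{11}=2d_{12}$, we get $\mathcal C=-d_{11}^2/(3a_1)\ne0$.

\smallskip\noindent{\bf The case $s^*=\frac14$.} Use (X) with $\rho=\frac12$. Consider the pair $(\xi_1,\xi_3)$ with intermediate type $1$. Both interactions lie in D, with $\eta=O(\ell)$. Since $d_*\ne0$ and $\kappa<0$, the quantities $\tilde q_{\rm in}$, $\tilde q_{\rm out}$, $\tilde H_{\rm in}$ and $\tilde H_{\rm out}$ have fixed signs and size $N$. So \eqref{third} has size $N$.

All other terms are $O(N^{-1})$. Indeed, the types $\{2,2,1\}$ resonate only when $\eta^2=5\zeta^2$, which excludes rational frequency ratios, and the types $\{1,1,2\}$ resonate only when $\eta=0$. Thus $m\sim N$, and \eqref{test} gives $N^{1/2-2s}\ls1$, that is, $s\ge\frac14$. The proof of Theorem \ref{main} is complete. \qed

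\end{document}
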